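\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\bd}{\partial}
\newcommand{\IN}{IN}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\red}{\mathbin{\|}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A common proof of the spectral recursion]{A common proof of the
spectral recursion for matroids and shifted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Duval proved, by two unrelated arguments, that the Laplacian
eigenvalues of matroids and of shifted complexes obey the same
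deletion-contraction recursion.  We give one short proof for both
classes, using only elementary linear algebra.  When a vertex is given
weight $s$, each eigenvalue is either a constant or a constant plus
$s^2$, and the recursion compares the spectra at $s=0$, $s=1$, and
$s=\infty$.

The proof applies to a common generalization of the two classes, all
of whose members are Laplacian integral.  It also extends to pairs of
matroids related by a strong map, confirming a conjecture of Duval.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The combinatorial Laplacian of a simplicial complex has integer
eigenvalues if the complex consists of the independent sets of a
matroid (Kook, Reiner, and Stanton \cite{KRS}), and also if it is
shifted (Duval and Reiner \cite{DR}).  Building on a recursion of Kook
\cite{Kook} for matroids, Duval \cite{Duval} showed that in both cases
the eigenvalues satisfy the {\em spectral recursion}, equation
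\eqref{eq:recursion}, at every vertex.  Our purpose is to give a
simpler proof of this result (Theorem \ref{th:main}).

The proof in \cite{Duval} treats the two classes separately.  For
matroids, it decomposes the error term of the recursion over circuits,
invokes the eigenvalue formula of \cite{KRS}, and follows an algorithm
on basis activities through three kinds of minors.  For shifted
complexes, it shows that the recursion survives joins and skeleta, and
then builds the complex by these operations.  Duval's sequel
\cite{DuvalRel} extends the recursion to relative complexes, and again
handles the two classes separately.

We use only one property of these complexes: they have a vertex at
which a special case of the matroid exchange axiom holds, and the same
is true after deleting or contracting it.  Any vertex of a matroid
will do, as will the last vertex of a shifted complex (Lemma
\ref{th:examples}).  We put weights on the vertices and write the
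Laplacian as a $3\times3$ block matrix (Lemma \ref{th:blocks}).  At
the special vertex, this matrix shows by induction that every
eigenvalue is a sum of squared weights (Lemma \ref{th:sums}).  At an
arbitrary vertex, the same matrix turns that fact into the recursion
(Lemma \ref{th:criterion}).  We never need to know which sums occur,
or how often.  No earlier result on Laplacians is assumed, not even
integrality.

Several ingredients have precedents.  The weighted eigenvalues are
known explicitly for matroids (Denham \cite{Denham}; Kook and Lee
\cite{KookLee}) and for shifted complexes (Duval, Klivans, and Martin
\cite{DKM}), so for these two classes only the proof of Lemma
\ref{th:sums} is new.  The cancellation of matrix entries in Lemma
\ref{th:intertwine} is standard \cite[Section 3]{DR}; for matroids it
underlies the decomposition by flats in \cite{KRS}.  Sending a weight
to infinity is a simple case of Witten's deformation, adapted to cell
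complexes by Forman \cite{Forman}, and Duval \cite{DuvalRel} already
noted that the error term comes from a discrete Morse matching.
Finally, our recursive class of complexes is modelled on vertex
decomposability \cite{ProvanBillera}, and Samper \cite{Samper} has
studied other weakenings of the matroid axioms that admit shifted
complexes.

The proof has two by-products.  It supplies a common generalization of
matroids and shifted complexes that accounts for both integrality and
the recursion, of the kind sought in \cite{Duval,Samper}, although not
the largest one (Remark \ref{rm:largest}).  It also gives the relative
recursion for every pair of matroids related by a strong map (Theorem
\ref{th:strong}).  This was conjectured in \cite{DuvalRel}, and proved
there when the ranks differ by one.

Section \ref{se:laplace} contains the definitions and the block
matrix, and Section \ref{se:main} proves the main theorem.  Section
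\ref{se:pairs}, which is not needed for that proof, treats matroid
pairs.

\section{Weighted Laplacians}\label{se:laplace}

A {\em simplicial complex} $\Delta$ on a finite vertex set $E$ is a
family of subsets of $E$, called {\em faces}, that is closed under
taking subsets.  We allow vertices that lie in no face, and we allow
the {\em void} complex, which has no faces.  The {\em deletion} and
{\em contraction} of $e\in E$ are the complexes
$$
\Delta-e=\{F\in\Delta\colon e\notin F\},\qquad
\Delta/e=\{F-e\colon e\in F\in\Delta\}
$$
on $E-e$.  Note that $\Delta/e\subseteq\Delta-e$.  If $B\subseteq A$
are complexes, we identify the {\em simplicial pair} $(A,B)$ with the
family $A\setminus B$.

For any family $\Phi$ of subsets of $E$, let $C(\Phi)$ be the space of
real oriented chains, with one orthonormal basis vector $[F]$ for each
$F\in\Phi$ (including $F=\emptyset$, if present).  Give each $u\in E$
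a real {\em weight} $x_u$, possibly zero, and define the boundary map
on $C(\Phi)$ by
$$
\bd_\Phi[u_0,\ldots,u_i]
 =\sum_{j=0}^i(-1)^jx_{u_j}[u_0,\ldots,\widehat{u_j},\ldots,u_i],
$$
where sets outside $\Phi$ are read as zero.  When $\Phi$ is a complex,
the terms of $\bd_\Phi^2$ cancel in pairs as usual, so $\bd_\Phi^2=0$.
The {\em Laplacian} is
$$
L_\Phi=\bd_\Phi\bd_\Phi^*+\bd_\Phi^*\bd_\Phi,
$$
where $*$ denotes the transpose.  It is positive semidefinite and
preserves the span of the $k$-element faces, for each $k$.

\begin{definition}
Set all weights equal to $1$.  The {\em spectrum polynomial} of $\Phi$
is $S_\Phi(t,q)=\sum_{k\geq0}t^k\sum_\lambda q^\lambda$, where
$\lambda$ runs, with multiplicity, over the eigenvalues of $L_\Phi$ on
$k$-element faces.  Following \cite{Duval}, a complex $\Delta$ on $E$
{\em satisfies the spectral recursion} if, for every $e\in E$,
\begin{equation}\label{eq:recursion}
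S_\Delta=qS_{\Delta-e}+qtS_{\Delta/e}+(1-q)S_{(\Delta-e,\Delta/e)}.
\end{equation}
\end{definition}

Now let the weights be arbitrary again.  Let $B\subseteq A$ be
complexes, and put $Q=A\setminus B$.  With respect to
$C(A)=C(B)\oplus C(Q)$ we have
\begin{equation}\label{eq:two}
\bd_A=\begin{pmatrix}\bd_B&D\\0&\bd_Q\end{pmatrix},
\qquad
L_A=\begin{pmatrix}L_B+DD^*&X\\X^*&L_Q+D^*D\end{pmatrix},
\end{equation}
where the first equation defines $D\colon C(Q)\to C(B)$, and
$X=D\bd_Q^*+\bd_B^*D$.  In what follows, a scalar stands for that
multiple of an identity matrix.

\begin{lemma}\label{th:blocks}
Let $e$ be a vertex of a complex $\Delta$, with weight $s=x_e$.  Take
$A=\Delta-e$ and $B=\Delta/e$ in \eqref{eq:two}, and identify
$C(\Delta)$ with $C(B)\oplus C(Q)\oplus C(B)$, where $[F]$ in the last
summand stands for $[e,F]$.  Then
\begin{equation}\label{eq:three}
L_\Delta=\begin{pmatrix}
L_B+DD^*+s^2&X&0\\
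X^*&L_Q+D^*D&sD^*\\
0&sD&L_B+s^2
\end{pmatrix},
\end{equation}
and none of $L_B$, $L_Q$, $D$, $X$ depends on $s$.
\end{lemma}

\begin{proof}
Since $\bd_\Delta[e,F]=s[F]-[e,\bd_BF]$, we have
$$
\bd_\Delta=\begin{pmatrix}\bd_B&D&s\\0&\bd_Q&0\\0&0&-\bd_B\end{pmatrix}.
$$
Multiplying out $\bd_\Delta\bd_\Delta^*+\bd_\Delta^*\bd_\Delta$ gives
\eqref{eq:three}; the upper right block is $-s\bd_B^*+s\bd_B^*=0$.
The last claim holds because no face of $A$ contains $e$.
\end{proof}

\section{Matroids and shifted complexes}\label{se:main}

In Subsection \ref{su:exchange} we isolate the property that the two
classes share.  We then use equation \eqref{eq:three} twice: in
Subsection \ref{su:eigen} to restrict the eigenvalues, and in
Subsection \ref{su:recursion} to deduce the recursion.

\subsection{Exchange vertices}\label{su:exchange}

Recall that a non-void complex is the {\em independence complex}
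$\IN(M)$ of a matroid $M$ when it satisfies the exchange axiom: if $I$
and $J$ are faces and $\abs{I}<\abs{J}$, then $I\cup u$ is a face for
some $u\in J\setminus I$.  A complex on a linearly ordered vertex set
is {\em shifted} if replacing a vertex of a face by a smaller vertex
outside that face always yields a face.

\begin{definition}
Two sets $F$ and $G$ are {\em adjacent} if
$\abs{F\setminus G}=\abs{G\setminus F}=1$.  Complexes $B\subseteq A$
form an {\em exchange pair} $(A,B)$ if $F\cup G\in A$ whenever
$F\in B$ and $G\in A\setminus B$ are adjacent.  A vertex $v$ of
$\Delta$ is an {\em exchange vertex} if $(\Delta-v,\Delta/v)$ is an
exchange pair.  A complex $\Delta$ on $E$ is {\em
exchange-decomposable} if $E=\emptyset$, or if it has an exchange
vertex $v$ for which $\Delta-v$ and $\Delta/v$ are
exchange-decomposable.
\end{definition}

\begin{lemma}\label{th:examples}
Shifted complexes and independence complexes of matroids are
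exchange-decomposable.
\end{lemma}

\begin{proof}
Each class is closed under deletion and contraction, once we add to it
the void complex, all of whose vertices are exchange vertices.  So it
suffices to find an exchange vertex $v$ when $E\neq\emptyset$.  Take
the largest vertex in the shifted case, and any vertex in the matroid
case.  Let $F\in\Delta/v$ and $G\in(\Delta-v)\setminus(\Delta/v)$ be
adjacent, so that $F\cup v$ and $G$ are faces and $G\cup v$ is not.

In the shifted case, $F\cup G$ is a face because it arises from
$F\cup v$ by replacing $v$ with a smaller vertex.  In the matroid
case, the exchange axiom for $G$ and $F\cup v$ says that $G\cup v$ or
$G\cup F$ is a face, and it is not the former.
\end{proof}

\subsection{Eigenvalues}\label{su:eigen}

\begin{lemma}\label{th:intertwine}
If $(A,B)$ is an exchange pair, then $X=0$ and $L_BD=DL_Q$.
\end{lemma}

\begin{proof}
The entry of $X$ indexed by $F\in B$ and $G\in Q$ is
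$$
\langle\bd_A[F],\bd_A[G]\rangle+\langle\bd_A^*[F],\bd_A^*[G]\rangle.
$$
Both terms vanish unless $F$ and $G$ are adjacent.  If they are,
orient them as $[u,H]$ and $[u',H]$, where $H=F\cap G$.  The first
term is then $x_ux_{u'}$.  The second is $-x_ux_{u'}$, because
$F\cup G\in A$ and $\bd_A[u,u',H]=x_u[u',H]-x_{u'}[u,H]+\cdots$.

Thus $X=0$, which says that $\bd_B^*D=-D\bd_Q^*$.  Also
$\bd_BD=-D\bd_Q$, since $\bd_A^2=0$.  Applying these two identities to
each term of $L_BD$ gives $DL_Q$.
\end{proof}

Say that a family $\Phi$ has {\em additive spectrum} if, for every
choice of real weights, each eigenvalue of $L_\Phi$ equals
$\sum_{u\in U}x_u^2$ for some $U\subseteq E$.

\begin{lemma}\label{th:sums}
Every exchange-decomposable complex $\Delta$ has additive spectrum.
\end{lemma}

\begin{proof}
We induct on $\abs{E}$.  If $E=\emptyset$, then $L_\Delta=0$.
Otherwise, apply Lemma \ref{th:blocks} at an exchange vertex $v$ for
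which $A=\Delta-v$ and $B=\Delta/v$ are exchange-decomposable, with
$s=x_v$.  Let $\lambda$ be an eigenvalue of $L_\Delta$.  As $A$ and
$B$ are complexes on $E-v$, it suffices to show that $\lambda$ or
$\lambda-s^2$ is an eigenvalue of $L_A$ or $L_B$.

By Lemma \ref{th:intertwine}, $X=0$, so $L_A$ is the direct sum of
$L_B+DD^*$ and $L_Q+D^*D$.  Take an eigenvector $(a,b,c)\neq0$ for
$\lambda$, and put $y=Db+sc$.  The three rows of \eqref{eq:three} read
$$
(L_B+DD^*+s^2)a=\lambda a,\qquad
L_Qb+D^*y=\lambda b,\qquad
L_Bc+sy=\lambda c.
$$
Apply $D$ to the second equation and add $s$ times the third.  Since
$DL_Q=L_BD$, the result is
$$
(L_B+DD^*+s^2)y=\lambda y.
$$
So if $a\neq0$ or $y\neq0$, then $\lambda-s^2$ is an eigenvalue of
$L_A$.  If $y=0$ and $c\neq0$, then $\lambda$ is an eigenvalue of
$L_B$, by the third equation.  In the remaining case $a=c=0$, so
$b\neq0$ and the second equation says $(L_Q+D^*D)b=\lambda b$.  Then
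$\lambda$ is an eigenvalue of $L_A$.
\end{proof}

\subsection{The spectral recursion}\label{su:recursion}

\begin{lemma}\label{th:criterion}
A complex $\Delta$ with additive spectrum satisfies the spectral
recursion.
\end{lemma}

\begin{proof}
Let $e$ be any vertex.  Give it weight $s$, give all other vertices
weight $1$, and use the notation of Lemma \ref{th:blocks}.  Fix $k$,
and restrict \eqref{eq:three} to the $k$-element faces of $\Delta$.
The first two blocks are then indexed by the $k$-element members of
$B$ and of $Q$, and the third by the $(k-1)$-element members of $B$.

By hypothesis, for each real $s$ there are multisets $\blambda$ and
$\bmu$ with entries in $\{0,1,\ldots,\abs{E}-1\}$ such that
\begin{equation}\label{eq:factor}
\det(L_\Delta-z)
 =\prod_{\lambda\in\blambda}(\lambda-z)\prod_{\mu\in\bmu}(\mu+s^2-z).
\end{equation}
Their total size is fixed, so there are only finitely many possible
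pairs $(\blambda,\bmu)$, and one of them works for infinitely many
$s$.  Both sides of \eqref{eq:factor} are polynomials in $s$ and $z$,
so this pair works for all $s$.  Put
$f=\sum_{\lambda\in\blambda}q^\lambda$ and $g=\sum_{\mu\in\bmu}q^\mu$.

At $s=1$, the matrix \eqref{eq:three} is the unweighted Laplacian of
$\Delta$.  At $s=0$, it is $L_A\oplus L_B$.  Writing $[t^k]$ for the
coefficient of $t^k$, we therefore have
\begin{equation}\label{eq:zero.one}
[t^k]S_\Delta=f+qg,\qquad [t^k](S_{\Delta-e}+tS_{\Delta/e})=f+g.
\end{equation}

Next let $m$ be the total size of the first and third blocks.  Divide
those $m$ rows of $L_\Delta-z$ by $s$, and then the corresponding $m$
columns by $s$.  This shows that
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}\frac{\det(L_\Delta-z)}{s^{2m}}
 =\det\begin{pmatrix}1&0&0\\0&L_Q+D^*D-z&D^*\\0&D&1\end{pmatrix}
 =\det(L_Q-z),
\end{equation}
where the last step subtracts $D^*$ times the third block row from the
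second.  For $z<0$ the limit is finite and non-zero.  Comparing with
\eqref{eq:factor}, we find that $\bmu$ has $m$ entries and that
$\det(L_Q-z)=\prod_{\lambda\in\blambda}(\lambda-z)$.  Hence
\begin{equation}\label{eq:infinity}
[t^k]S_{(\Delta-e,\Delta/e)}=f.
\end{equation}
By \eqref{eq:zero.one} and \eqref{eq:infinity}, the coefficient of
$t^k$ in \eqref{eq:recursion} is the identity $f+qg=q(f+g)+(1-q)f$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Delta$ be the independence complex of a matroid, a shifted
complex, or more generally any exchange-decomposable complex.  Then
$\Delta$ satisfies the spectral recursion \eqref{eq:recursion} at
every vertex, and its unweighted Laplacian has integer eigenvalues.
\end{theorem}

\begin{proof}
By Lemmas \ref{th:examples} and \ref{th:sums}, $\Delta$ has additive
spectrum.  Lemma \ref{th:criterion} gives the recursion, and setting
all weights equal to $1$ gives integrality.
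\end{proof}

\begin{example}
Let $\Delta$ be the shifted complex with facets $12$, $13$, $14$,
$23$, and let $e=3$, which is not an exchange vertex.  For $k=1$, the
eigenvalues in \eqref{eq:factor} are $1$, $2+s^2$, $3+s^2$, $3+s^2$.
At $s=1$ we get the eigenvalues $1,3,4,4$ of $\Delta$.  At $s=0$ we
get $1,3,3$ from the vertices of $\Delta-e$, and $2$ from the empty
face of $\Delta/e$.  The bounded eigenvalue $1$ belongs to the only
one-element face of $(\Delta-e,\Delta/e)=\{4,12,14\}$.
\end{example}

\begin{remark}\label{rm:largest}
Exchange-decomposability is not necessary for the recursion.  The
complex whose facets are two disjoint edges has no exchange vertex,
but satisfies the recursion by the result on disjoint unions in
\cite[Section 6]{Duval}.
\end{remark}

\section{Matroid pairs}\label{se:pairs}

We now extend the argument to the relative recursion of
\cite{DuvalRel}.  For a simplicial pair $\Phi$, define $\Phi-e$ and
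$\Phi/e$ by the same formulas as for complexes.  The {\em reduction}
$\Phi\red e$ is what remains of $\Phi$ after discarding $F$ and
$F\cup e$ whenever $e\notin F$ and both sets belong to $\Phi$.  The
relative recursion is
\begin{equation}\label{eq:relative}
S_\Phi=qS_{\Phi-e}+qtS_{\Phi/e}+(1-q)S_{\Phi\red e}.
\end{equation}

\begin{lemma}\label{th:criterion.pairs}
A simplicial pair $\Phi$ with additive spectrum satisfies
\eqref{eq:relative} for every vertex $e$.
\end{lemma}

\begin{proof}
Put $B=(\Phi-e)\cap(\Phi/e)$, $Q=(\Phi-e)\setminus B$, and
$R=(\Phi/e)\setminus B$.  Any set lying between two members of $\Phi$
is in $\Phi$.  Hence no member of $Q$ is contained in a member of $B$,
and no member of $B$ is contained in a member of $R$.  Write
$C(\Phi)=C(B)\oplus C(Q)\oplus C(B)\oplus C(R)$, where $[F]$ stands
for $[e,F]$ in the last two summands.  Give $e$ weight $s$ and all
other vertices weight $1$.  Then
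$$
\bd_\Phi=\begin{pmatrix}
\bd_B&D&s&0\\0&\bd_Q&0&0\\0&0&-\bd_B&0\\0&0&K&-\bd_R
\end{pmatrix}
$$
for some $D$ and $K$ independent of $s$, and so
$$
L_\Phi=\begin{pmatrix}
L_B+DD^*+s^2&X&0&sK^*\\
X^*&L_Q+D^*D&sD^*&0\\
0&sD&L_B+K^*K+s^2&Y\\
sK&0&Y^*&L_R+KK^*
\end{pmatrix}
$$
with $X$ and $Y$ independent of $s$.  The second and fourth summands
make up $C(\Phi\red e)$, and $L_{\Phi\red e}=L_Q\oplus L_R$.

Now repeat the proof of Lemma \ref{th:criterion}.  At $s=0$ we have
$L_\Phi=L_{\Phi-e}\oplus L_{\Phi/e}$, so \eqref{eq:factor} and
\eqref{eq:zero.one} hold with $\Phi$ in place of $\Delta$.  Scaling
the first and third blocks as before, the limit \eqref{eq:limit}
becomes
$$
\det\begin{pmatrix}L_Q+D^*D-z&D^*\\D&1\end{pmatrix}
\det\begin{pmatrix}1&K^*\\K&L_R+KK^*-z\end{pmatrix},
$$
which is $\det(L_Q-z)\det(L_R-z)=\det(L_{\Phi\red e}-z)$.  Thus
$[t^k]S_{\Phi\red e}=f$, and \eqref{eq:relative} follows.
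\end{proof}

For matroids $M$ and $N$ on the same ground set $E$, we say that
$M\to N$ is a {\em strong map} if their closure operators satisfy
$\cl_M(F)\subseteq\cl_N(F)$ for all $F\subseteq E$.  A set dependent
in $M$ is then dependent in $N$, so $\IN(N)\subseteq\IN(M)$.

\begin{theorem}\label{th:strong}
If $M\to N$ is a strong map, then the pair $(\IN(M),\IN(N))$ satisfies
\eqref{eq:relative} for every $e\in E$, and its unweighted Laplacian
has integer eigenvalues.
\end{theorem}

\begin{proof}
Take $A=\IN(M)$ and $B=\IN(N)$ in \eqref{eq:two}.  Let $F\in B$ and
$G\in Q$ be adjacent, and write $H=F\cap G$ and $F=H\cup u$.  In $N$,
the set $F$ is independent and $G$ is not, so
$u\notin\cl_N(H)=\cl_N(G)$.  Hence $u\notin\cl_M(G)$, and
$F\cup G=G\cup u\in A$.  Thus $(A,B)$ is an exchange pair, and Lemma
\ref{th:intertwine} applies.

Suppose $L_Qb=\lambda b$ with $b\neq0$.  If $Db\neq0$, then $Db$ is an
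eigenvector of $L_B$ with eigenvalue $\lambda$.  If $Db=0$, then
$(0,b)$ is an eigenvector of $L_A$ with eigenvalue $\lambda$.  Since
$A$ and $B$ have additive spectrum, so does $Q$.  This gives
integrality, and Lemma \ref{th:criterion.pairs} gives the recursion.
\end{proof}

\end{document}
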